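\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Csec}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathfrak H}
\newcommand{\poly}{\mathfrak m}
\newcommand{\TT}{\mathbf T}
\newcommand{\htau}{\hat\tau}
\newcommand{\tX}{\widetilde X}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tf}{\tilde f}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
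\makeatother
\numberwithin{equation}{section}

\begin{document}

\title[McMullen polynomials for ascending HNN-extensions]{McMullen polynomials and cones of sections for\\ all ascending HNN-extensions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\not\cong\Z^2$ be the mapping torus of an injective endomorphism of a finite-rank free group, and let $\C$ be any component of its BNS-invariant. We show that $\C$ is the cone of sections of a single semiflow, all of whose first return maps have the least possible entropy. The logarithm of the stretch factor extends to a convex function on $\C$, which is a maximum of finitely many real-analytic functions, and a canonical polynomial computes both this function and the cone. For automorphisms, the stretch factor of every attracting lamination varies analytically.

This removes the irreducibility and surjectivity hypotheses from the theory of Dowdall, Kapovich and Leininger. We answer their question on the components of the BNS-invariant in the negative, and prove the analyticity statement that a positive answer would have implied. The main new tool is that the invariant free factor systems of a monodromy are intrinsic to $G$.
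\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An injective endomorphism $\varphi$ of a nontrivial finite-rank free group $F$ defines the group
\[ G=F\ast_\varphi=\langle F,t\mid t\inv gt=\varphi(g),\ g\in F\rangle, \]
which is free-by-cyclic when $\varphi$ is onto. We call any group of this form a \emph{torus group}, and we regard its BNS-invariant $\Sigma(G)$ as an open cone in $H^1(G;\R)\setminus\{0\}$. The primitive integral classes $u\in\Sigma(G)$ are those dual to presentations $G=Q_u\ast_{\varphi_u}$ of the same kind. The exponential growth rate $\Lambda(u)$ of the \emph{monodromy} $\varphi_u$ depends only on $u$.

Dowdall, Kapovich and Leininger \cite{DKL} described $\Lambda$ under two restrictions: $\varphi$ is an automorphism represented by an expanding irreducible train track map, and $u$ lies in the component of $\Sigma(G)$ containing the class dual to $\varphi$. They showed that this component is the cone of sections of a semiflow, that it is detected by a polynomial whose specializations compute $\Lambda$, and that $\log\Lambda$ extends to a convex, real-analytic function on it. The purpose of this paper is to remove both restrictions.

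\begin{conv}
Throughout, $G$ is any torus group other than $\Z^2$, $\C$ is any component of $\Sigma(G)$, and $H=H_1(G;\Z)/\text{torsion}$.
\end{conv}

\noindent{\bf Meta-Theorem.}
{\em
\begin{enumerate}
\item[\bf I.] {\bf Canonical cone.} $\C$ is the cone of sections of a semiflow, and it is the dual cone of a polynomial $\poly_\C\in\Z[H]$ that depends only on $G$ and $\C$.
\item[\bf II.] {\bf Stretch factors.} $\log\Lambda$ extends to a convex function $\HH=\max(0,h_1,\dots,h_k)$ on $\C$, with each $h_i$ real-analytic and $k$ independent of $\C$. The specializations of $\poly_\C$ compute $\Lambda$.
\item[\bf III.] {\bf Determinant formula.} Apart from binomials coming from cyclic splittings, the factors of $\poly_\C$ divide the determinants of labeled transition matrices of relative train tracks.
\item[\bf IV.] {\bf Foliations and flows.} Every $u\in\C$ defines a foliation by graphs, whose leaves the semiflow stretches at a rate arbitrarily close to $\HH(u)$.
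\end{enumerate}}

The precise statements follow.

\subsection{Cross sections}
The mapping torus of a graph map carries a suspension semiflow. For an arbitrary representative of a monodromy, the classes dual to sections of this semiflow may fill only part of $\C$. A suitable representative captures all of it.

\begin{theor}[Cone of sections]\label{T:cone}
There is a graph map whose mapping torus $X$ has fundamental group $G$ and whose suspension semiflow $\psi$ has the following properties. The cone $\C$ consists of the classes that are positive on all closed orbits of $\psi$, and finitely many closed orbits suffice to define it. A primitive integral class is dual to a cross section of $\psi$ if and only if it lies in $\C$.
\end{theor}

\subsection{Factor systems}
A $\varphi$--invariant free factor system $\F$ of $F$ has a \emph{suspension}, the finite family of mapping tori of its periodic members. A family of subgroups of a torus group that arises in this way, from some presentation, is called a \emph{factor system}. The next result says that the presentation is irrelevant.

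\begin{theor}[Factor systems are intrinsic]\label{T:transfer}
Let $\K$ be a factor system of a torus group $K$, and let $K=Q\ast_\phi$ be any presentation of $K$ as a torus group, with dual class $v$. Then the nontrivial intersections of $Q$ with conjugates of members of $\K$ form a $\phi$--invariant free factor system $\K|Q$, whose suspension is $\K$. In particular, $v|_L\in\Sigma(L)$ for each $L\in\K$.
\end{theor}

Choose a maximal proper factor system of $G$, then one of each of its members, and so on. This produces a finite \emph{hierarchy} of \emph{steps} $(K,\K)$. By Theorem~\ref{T:transfer}, one hierarchy filters all monodromies of $G$ at once, in all components of $\Sigma(G)$. Each step has a relative stretch function $\Lambda_{K,\K}$. Either this function is identically $1$ on $\Sigma(K)$, or it is everywhere greater than $1$; we call the step \emph{cyclic} or \emph{exponential} accordingly.

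\subsection{Stretch factors and the McMullen polynomial}
Fix a hierarchy, with exponential steps $(K_i,\K_i)$ for $1\le i\le k$.

\begin{theor}[Convexity of stretch factors]\label{T:stretch}
There are real-analytic functions $h_1,\dots,h_k\colon\C\to(0,\infty)$, homogeneous of degree $-1$ and with each $1/h_i$ concave, such that the convex function $\HH=\max(0,h_1,\dots,h_k)$ satisfies the following.
\begin{enumerate}
\item For rational $u\in\C$ we have $h_i(u)=\log\Lambda_{K_i,\K_i}(u|_{K_i})$ and $\HH(u)=\log\Lambda(u)$.
\item If $u\in\C$ is primitive integral and $\ker(u)$ is finitely generated, then $\varphi_u$ has exactly $k$ orbits of attracting laminations, and their stretch factors are $e^{h_1(u)},\dots,e^{h_k(u)}$.
\item At each $v\in\partial\C$, either $\HH$ tends to infinity, or $\HH$ extends continuously and $v$ vanishes on the edge group of a cyclic splitting of some group in the hierarchy.
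\end{enumerate}
\end{theor}

The \emph{specialization} of $p=\sum a_gg\in\Z[H]$ at an integral class $u$ is $p_u(z)=\sum a_gz^{u(g)}$. If $p$ has constant term $1$, its \emph{dual cone} is the set of classes that are positive on all its other terms. Our variables are inverse to those of \cite{DKL}. Each exponential step has a transition matrix $A_i$ over $\Z[H]$, which can be read off from any one monodromy in $\C$.

\begin{theor}[The McMullen polynomial]\label{T:poly}
There is a polynomial $\poly_\C\in\Z[H]$ with constant term $1$, depending only on $G$ and $\C$, such that:
\begin{enumerate}
\item The dual cone of $\poly_\C$ is $\C$.
\item For primitive integral $u\in\C$, the number $1/\Lambda(u)$ is a root of $(\poly_\C)_u$ of least modulus.
\item $\poly_\C=\poly'_\C\prod_j(1-g_j)$, where the $g_j\in H$ are the primitive elements defining those facets of $\C$ along which $\HH$ is locally bounded. The factor $\poly'_\C$ divides $\prod_i\det(I-A_i)$. It also divides every $p\in\Z[H]$ with $p_u(1/\Lambda(u))=0$ for all primitive integral $u\in\C$.
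\end{enumerate}
\end{theor}

\subsection{Foliations and Lipschitz flows}

\begin{theor}[Lipschitz flows]\label{T:flow}
Let $(X,\psi)$ be as in Theorem~\ref{T:cone}, with universal cover $\tX$, and let $u\in\C$. There are a $u$--equivariant function $\eta\colon\tX\to\R$, whose level sets are graphs, and a reparameterization $\psi^u$ of $\psi$ with $\eta\circ\psi^u_s=\eta+s$, such that:
\begin{enumerate}
\item For every $\sigma>\HH(u)$, the components of the level sets carry $G$--invariant path metrics for which $\psi^u_s$ is $e^{\sigma s}$--Lipschitz for all $s\ge0$.
\item If $u$ is primitive integral, the first return map to the corresponding cross section has topological entropy exactly $\log\Lambda(u)$.
\end{enumerate}
\end{theor}

\subsection{The other components of the BNS-invariant}
Suppose that $G$ satisfies the hypothesis of \cite{DKL}. Question~1.7 of that paper asks whether every component of $\Sigma(G)$ contains a class whose kernel is finitely generated and whose monodromy has an expanding irreducible train track representative. The authors note that a positive answer would make $\Lambda$ real-analytic and convex on all of $\Sigma(G)$.

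\begin{theor}\label{T:question}
The answer to \cite[Question 1.7]{DKL} is negative. Nevertheless, if $G$ is the mapping torus of an automorphism with an expanding irreducible train track representative, then $\log\Lambda$ extends to a convex, real-analytic function on every component of $\Sigma(G)$.
\end{theor}

\subsection{Contrasting the irreducible setting}
Three conclusions of \cite{DKL} are false in general, so the corresponding parts of our statements cannot be strengthened to match them. The function $\HH$ need not be differentiable, it need not diverge at $\partial\C$, and one cannot take $\sigma=\HH(u)$ in Theorem~\ref{T:flow}; see \S\ref{S:examples}. We do not claim that our first return maps are train track maps, or that $\poly_\C$ specializes to their characteristic polynomials. Also, although $\HH$ and $\poly_\C$ are canonical, we do not prove in general that the individual functions $h_i$ are independent of the hierarchy.

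Several earlier results are close to ours. Algom-Kfir, Hironaka and Rafi \cite{AHR} constructed a canonical polynomial in the irreducible case, and the minimality property in Theorem~\ref{T:poly}(3) is modeled on theirs. Dowdall, Gupta and Taylor \cite{DGT} related the polynomial of \cite{DKL} to the Alexander polynomial for fully irreducible monodromies. Cashen and Levitt \cite{CL} computed $\Sigma(G)$ for polynomially growing automorphisms. Kielak \cite{Ki} proved that $\Sigma(G)$ is determined by an integral polytope for every torus group, so the polyhedrality of $\C$ is not new; what Theorem~\ref{T:cone} adds is its realization by a semiflow.

Mutanguha \cite{Mu1} proved that irreducibility is an invariant of the mapping torus, and Theorem~\ref{T:transfer} extends this to all invariant free factor systems. Dowdall, Guerch, Gupta, Mutanguha and Uyanik \cite{DGGMU} recently proved that the poset of lamination orbits of an automorphism is an invariant of its mapping torus. Theorem~\ref{T:stretch} recovers the invariance of the number of orbits, though not of the poset. It also determines how their stretch factors vary, and it covers nonsurjective monodromies.

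As for methods, we identify the cone by playing the divergence of $\Lambda$ against its local boundedness. This strategy is from \cite{DKL}, where it is credited to Dunfield. The proof of Theorem~\ref{T:transfer} doubles $K$ along $\K$ and then uses the fixed subtrees of involutions, in the spirit of Dyer and Scott \cite{DS}.

\section{Background}

\subsection{Bases}
Let $K$ be a torus group and $u\colon K\to\Z$ an epimorphism. A \emph{base} for $u$ is a pair $(Q,t)$, where $Q\le\ker(u)$ is finitely generated, $u(t)=1$, $t\inv Qt\le Q$ and $K=\langle Q,t\rangle$. Its monodromy is $\phi(g)=t\inv gt$. Every element of $K$ then has the form $t^aqt^{-b}$ with $a,b\ge0$ and $q\in Q$, and $\ker(u)=\bigcup_nt^nQt^{-n}$. We use the following facts.
\begin{itemize}
\item A base exists if and only if $u\in\Sigma(K)$, and $\ker(u)$ is finitely generated if and only if $\pm u\in\Sigma(K)$ \cite{BNS}.
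\item Every base of a torus group is free \cite[Theorem 2.6 and Remark 2.7]{GMSW}; see also \cite{Bi}. So $\ker(u)$ is locally free for $u\in\Sigma(K)$. The group $K$ itself is not free, since it is noncyclic and has Euler characteristic $0$.
\item If $\phi$ is a possibly noninjective endomorphism of a finite-rank free group $F$, then $\ker(\phi^n)$ stabilizes. The group $F\ast_\phi$ is the ascending HNN-extension of the free group $F/\ker(\phi^n)$ for large $n$ \cite[\S2.4]{DKL}.
\item Let $X$ be a finite complex with $\pi_1X=K$, and let $v\neq 0$ be a real class. If $\eta\colon\tX\to\R$ is continuous and $v$--equivariant, and $\eta\inv[0,\infty)$ is connected, then $v\in\Sigma(K)$; see \cite[Theorem G]{BNS}.
\end{itemize}
Given two bases $(Q,t)$ and $(Q',t')$ for the same class, conjugating the second by a large power of $t$ arranges that
\begin{equation}\label{E:bases}
Q'\le Q\quad\text{and}\quad t'\in tQ .
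\end{equation}

\subsection{Free factor systems and train tracks}
A \emph{free factor system} $\F$ of a finite-rank free group $F$ is the set of conjugacy classes of nontrivial vertex stabilizers for an action of $F$ on a simplicial tree with trivial edge stabilizers. A minimal such tree is an \emph{$(F,\F)$--tree}. We allow $\F=\emptyset$, and call $\F$ \emph{proper} if $\F\ne\{F\}$. We write $\F\sqsubseteq\F'$ if each member of $\F$ is conjugate into a member of $\F'$. The rank of $F$ bounds the number of members of $\F$, and chains for $\sqsubseteq$ have bounded length. The system $\F$ is \emph{$\phi$--invariant} if $\phi$ maps each member into a conjugate of a member.

Write $\ell_Y(g)=\lim_n d(y,g^ny)/n$ for an isometry $g$ of a metric space $Y$. Suppose that $F$ acts isometrically on $Y$ and that each member of $\F$ fixes a point. Then the vertex set of an $(F,\F)$--tree $T$ admits an equivariant Lipschitz map to $Y$, so there is a constant $B$ with
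\begin{equation}\label{E:compare}
\ell_Y(g)\le B\,\ell_T(g)\quad\text{for all }g\in F.
\end{equation}

The next theorem is the relative form of \cite[Theorem 1.7]{BH}. For endomorphisms see \cite[Appendix A]{Mu2}.

\begin{theorem}[Relative train tracks]\label{T:tt}
Let $\phi$ be an injective endomorphism of $F\neq1$, and let $\F$ be maximal among proper $\phi$--invariant free factor systems. Assume that no $\phi^n(F)$ is conjugate into a member of $\F$. Then there are an $(F,\F)$--tree $T$ and a map $\tau\colon T\to T$, with $\tau(gx)=\phi(g)\tau(x)$ and sending vertices to vertices, such that every $\tau^n$ is injective on each edge and the transition matrix of $\tau$ is irreducible.
\end{theorem}

\subsection{Labeled digraphs}
Consider a finite digraph whose arrows are labeled by elements of $K$. Its matrix $A$ has as $(i,j)$--entry the formal sum of the homology classes of the labels of the arrows from $j$ to $i$. For a real class $u$, let $A(u)$ be the real matrix obtained by substituting $e^{-u(g)}$ for $g$. We write $\rho$ for the spectral radius.

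The \emph{class} of a closed walk is the homology class of the product of its labels. It is a sum of classes of cycles, where a cycle is an embedded closed walk. Let $\Csec(A)$ be the open, rational polyhedral cone of classes that are positive on all cycles. The following is essentially \cite[Appendix A]{Mc}.

\begin{lemma}\label{L:pressure}
Suppose the digraph is strongly connected, contains a cycle, and is not a single cycle. For $u\in\Csec(A)$, the function $s\mapsto\rho(A(su))$ is strictly decreasing and equals $1$ at a unique $s=h(u)>0$. The function $h$ is real-analytic and homogeneous of degree $-1$, its reciprocal is concave, and it tends to infinity at each point of $\partial\Csec(A)$.
\end{lemma}
\begin{proof}
Put $P(u)=\log\rho(A(u))=\limsup_n\frac1n\log\sum_we^{-u(w)}$, where $w$ runs over closed walks of length $n$. The function $P$ is convex by H\"older's inequality and analytic because the Perron root is simple. Also $P(0)>0$. For $u\in\Csec(A)$ there is $\epsilon>0$ with $u(w)\ge\epsilon|w|$ for all closed walks $w$, so $\frac{d}{ds}P(su)\le-\epsilon$. Hence $h$ is well defined and analytic. Convexity of $\{P\le0\}$ makes $1/h$ superadditive, and therefore concave.

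A point $v\in\partial\Csec(A)$ vanishes on some cycle. For every $s$, the part of $A(sv)$ supported on that cycle has spectral radius $1$, so $P(sv)>0$. By continuity, $h(u)>s$ for $u\in\Csec(A)$ near $v$.
\end{proof}

\section{Factor systems and hierarchies}

Let $(F,t)$ be a base of a torus group $K$, with monodromy $\phi$, and let $\F$ be invariant. Then $\phi$ induces a self-map of the set of members of $\F$. If $E\in\F$ has period $p$, choose $q\in F$ with $\phi^p(E)\le qEq\inv$ and set $t_E=t^pq$. Then $\langle E,t_E\rangle$ is a torus group with base $(E,t_E)$. Up to conjugacy it depends only on the periodic orbit of $E$. These groups, one for each periodic orbit, form the \emph{suspension} of $\F$.

Topologically, represent $\phi$ by a graph map $f\colon\Gamma\to\Gamma$ with an invariant subgraph $\Gamma'$ whose components carry the members of $\F$. Let $X'\subset X$ be the mapping tori of $f|_{\Gamma'}$ and $f$. The components of $X'$ are $\pi_1$--injective, and their fundamental groups form the suspension.

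\begin{proof}[Proof of Theorem~\ref{T:transfer}]
Let $\K=\{K_1,\dots,K_r\}$, where we may assume $r\ge1$, and let $X'\subset X$ realize $\K$ as above. Let $(Q,t)$ be a base for $v$. Write $\Omega=\bigsqcup_jK/K_j$, and let $K_\omega$ and $Q_\omega$ denote the stabilizers of $\omega\in\Omega$.

\emph{Step 1: the double.} Consider
\[ \widehat D=\langle K,\sigma_1,\dots,\sigma_r\mid\sigma_j^2=1,\ [\sigma_j,K_j]=1\rangle. \]
This is a star of groups with center $K$ and leaves $K_j\times\Z/2$. For $\omega=gK_j$ put $\sigma_\omega=g\sigma_jg\inv$. This involution fixes only one vertex of the Bass--Serre tree, so the $K$--equivariant map $\omega\mapsto\sigma_\omega$ is injective. Let $D$ be the kernel of the map $\widehat D\to\Z/2$ that kills $K$ and none of the $\sigma_j$. Then $D$ is the fundamental group of the double of $X$ along $X'$. That double is the mapping torus of a self-map of the double of $\Gamma$ along $\Gamma'$, which is a connected graph. Hence $D$ is a torus group.

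Extend $v$ to $\widehat D$ by $v(\sigma_j)=0$. The group $K_j$ is finitely generated and not free, while the kernel of $v$ in $K$ is locally free. So there is $t_j\in K_j$ with $p_j=v(t_j)>0$. Choose $n$ so that $Q_1=t^nQt^{-n}$ contains every $q_j=t^{-p_j}t_j$, and set
\[ B=\langle Q_1,\ t^{-i}\sigma_jt^i\mid 1\le j\le r,\ 0\le i<p_j\rangle. \]
As $t_j$ commutes with $\sigma_j$, we have $t^{-p_j}\sigma_jt^{p_j}=q_j\sigma_jq_j\inv\in B$. Thus $t\inv Bt\le B$ and $\widehat D=\langle B,t\rangle$. It follows that $(B\cap D,t)$ is a base of $D$, and so $B\cap D$ is free.

\emph{Step 2: fixed subtrees.} Let $\Omega_0\subset\Omega$ be a finite union of $Q$--orbits. For large $m$, the group $W=t^mBt^{-m}$ contains $Q$ and all $\sigma_\omega$ with $\omega\in\Omega_0$. It is finitely generated and has a free subgroup of index two. By \cite{KPS} it acts without inversions on a tree $S$ with finite stabilizers. These have order at most two, and $Q$ acts freely on $S$.

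The fixed subtrees $S_\omega$ of the distinct involutions $\sigma_\omega$, $\omega\in\Omega_0$, are therefore nonempty and pairwise disjoint. They satisfy $gS_\omega=S_{g\omega}$ for $g\in Q$. Collapse each of them to a point. The result is a $Q$--tree with trivial edge stabilizers, whose nontrivial vertex stabilizers are the nontrivial groups $Q_\omega$, $\omega\in\Omega_0$.

The rank of $Q$ now bounds the number of $Q$--orbits in $\Omega$ with nontrivial stabilizer. Taking $\Omega_0$ to be their union shows that $\K|Q$ is a free factor system, with one member for each orbit in $\Omega_0$. It also shows that
\begin{equation}\label{E:unique}
\text{a nontrivial element of $Q$ fixes at most one point of $\Omega$.}
\end{equation}

\emph{Step 3: the suspension.} Since $\phi(Q_\omega)\le Q_{t\inv\omega}$, the system $\K|Q$ is invariant, and $\phi$ acts on its members as $t\inv$ acts on $Q\backslash\Omega_0$. Each $K_\omega$ is noncyclic and so meets $\ker(v)$ nontrivially. Hence $t^{-n}\omega\in\Omega_0$ for large $n$. If $\omega'=t^aqt^{-b}\omega$, then $t^{-a}\omega'=qt^{-b}\omega$. Therefore the $K$--orbits in $\Omega$ correspond bijectively to the periodic orbits in $Q\backslash\Omega_0$.

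Let $Q\omega$ have period $p$, say $t^{-p}\omega=q\omega$, and put $t_\omega=t^pq\in K_\omega$. The same computation with $\omega'=\omega$ gives $v(K_\omega)=p\Z$. Since $t_\omega^m\in t^{pm}Q$, each element of $K_\omega\cap\ker(v)$ is conjugated into $Q$, hence into $Q_\omega$, by a power of $t_\omega$. Thus $K_\omega=\langle Q_\omega,t_\omega\rangle$. So the suspension of $\K|Q$ is $\K$, and $(Q_\omega,t_\omega)$ is a base for $\frac1p v|_{K_\omega}$.
\end{proof}

Write $\K\preceq\mathcal L$ if each member of $\K$ is conjugate into a member of $\mathcal L$, and call $\K$ \emph{proper} if $\K\ne\{K\}$. By Theorem~\ref{T:transfer}, the map $\K\mapsto\K|Q$ is injective and order preserving. Hence maximal proper factor systems exist.

\begin{defn}[Hierarchy]
A \emph{step} is a pair $(K,\K)$, where $\K$ is a maximal proper factor system of the torus group $K$. A \emph{hierarchy} for $K$ consists of a step $(K,\K)$ together with a hierarchy for each member of $\K$.
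\end{defn}

Hierarchies are finite, since each member of $\K$ has a base of smaller rank than any given base of $K$.

\begin{lemma}\label{L:step}
Let $(K,\K)$ be a step and $u\in\Sigma(K)$ a primitive integral class. If $(Q,t)$ is a base for $u$ of least rank, then $\K|Q$ satisfies the hypotheses of Theorem~\ref{T:tt}.
\end{lemma}
\begin{proof}
If $\phi^n(Q)$ fixes $\omega\in\Omega$, then $\phi^{n+1}(Q)$ fixes both $\omega$ and $t\inv\omega$. By \eqref{E:unique}, $t$ then fixes $\omega$, and so does $K$. This is impossible because $\K$ is proper.

Now let $\F\sqsupseteq\K|Q$ be proper and invariant, with suspension $\mathcal L$. Every member of $\F$ is eventually mapped into a periodic one, so $\F\sqsubseteq\mathcal L|Q$. Thus a periodic member $E$ of $\K|Q$ fixes a point $\omega$ of the coset space of $\mathcal L$. Its subgroup $t_E\inv Et_E$ also fixes $t_E\inv\omega$, so $t_E$ fixes $\omega$ by \eqref{E:unique}. Hence $\K\preceq\mathcal L$. If $\mathcal L=\{K\}$, then some member of $\F$ would give a base of smaller rank. So $\mathcal L=\K$ by maximality, and $\F=\K|Q$.
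\end{proof}

\begin{defn}[Relative stretch function]
Let $\K$ be a proper factor system of $K$ and $u\in\Sigma(K)$ a primitive integral class. Choose a base $(Q,t)$ and a $(Q,\K|Q)$--tree $T$, and set
\[ \Lambda_{K,\K}(u)=\sup_{g\in Q}\ \limsup_{n\to\infty}\ \ell_T(t^{-n}gt^n)^{1/n}. \]
Extend this to rational classes by making $\log\Lambda_{K,\K}$ homogeneous of degree $-1$.
\end{defn}

The choices do not matter. Indeed, for bases as in \eqref{E:bases}, the minimal $Q'$--subtree of $T$ is a $(Q',\K|Q')$--tree, and any two such trees have comparable lengths by \eqref{E:compare}. Moreover $t'^{-n}gt'^n$ is conjugate in $Q$ to $t^{-n}gt^n$, and it lies in $Q'$ for large $n$. For $\K=\emptyset$ we obtain the stretch function $\Lambda\ge1$ of \cite{DKL}.

Let $(K,\K)$ be a step in a hierarchy for $G$, and let $(Q,t)$ be a base for $u\in\Sigma(G)$. Iterating the proof of Theorem~\ref{T:transfer}, a conjugate of $K$ has a base $(E,t_E)$ in which $E$ is a free factor of $Q$ and $t_E\in t^pQ$. Hence $u|_K\in\Sigma(K)$, and \eqref{E:compare} gives
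\begin{equation}\label{E:monotone}
\Lambda(u)\ge\Lambda_{K,\K}(u|_K).
\end{equation}

\section{The dynamics of a step}

Fix a step $(K,\K)$ and a primitive integral class $u_0\in\Sigma(K)$. Lemma~\ref{L:step} provides a base $(Q,t)$ and a train track $\tau\colon T\to T$. Form the $K$--forest $\TT=K\times_QT$, whose components are indexed by $K/Q$. The formula $\htau(g,x)=(gt,\tau x)$ defines a map $\htau\colon\TT\to\TT$ that commutes with $K$. Any two components of $\TT$ are carried into a common one by suitable powers of $\htau$.

Choose representatives $e_1,\dots,e_m$ for the free $K$--orbits of edges. The \emph{digraph of the step} has an arrow from $j$ to $i$, labeled $g$, whenever $\htau(e_j)$ crosses $ge_i$. It is strongly connected, and we write $A$ for its matrix.

If the $Q$--orbit of a vertex $x\in T$ has period $p$, write $\htau^px=t_xx$ and set $L_x=\langle Q_x,t_x\rangle$. The group $L_x$ is conjugate to a member of $\K$ if $Q_x\ne1$, and is infinite cyclic otherwise. Every member of $\K$ arises in this way.

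\begin{lemma}[Cyclic steps]\label{L:cyclic}
Suppose that the digraph is a single cycle, with label $c$, and that $K\not\cong\Z^2$. Then $K$ splits over $\langle c\rangle$ or $\langle c^2\rangle$, and every rational $v\in\Sigma(K)$ satisfies $v(c)\neq0$ and $\Lambda_{K,\K}(v)=1$.
\end{lemma}
\begin{proof}
The map $\tau$ sends edges to edges and permutes their $Q$--orbits. If $\tau e=\tau e'$, then $e'=ge$ and $\phi(g)$ stabilizes $\tau e$, so $g=1$. Thus $\tau$ is a simplicial embedding, and the direct limit of $\TT$ under $\htau$ is a simplicial tree $T_\infty$. The action of $K$ on $T_\infty$ is minimal, with one orbit of edges. The edge stabilizers are the conjugates of $\langle c\rangle$, and the vertex stabilizers are the conjugates of the groups $L_x$. If $c$ inverts its edge, we subdivide.

Let $(Q',t')$ be a base for $v$, which we may take primitive. Suppose that $Q'$ fixes a vertex. Then every element of $[K,K]\le\ker(v)$ is elliptic, so $K$ fixes an end of $T_\infty$ \cite{CM} and is an ascending HNN-extension of $\langle c\rangle$. Since $u_0(c)\ne0$, this forces $K\cong\Z^2$, contrary to assumption.

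So $Q'$ has a nontrivial minimal subtree $T'$, and $t'^{-1}T'\subset T'$. Thus $t'^{-1}$ acts on the finite set of $Q'$--orbits of edges of $T'$. A periodic orbit yields an element of $t'^pQ'$, with $p>0$, that stabilizes an edge. Hence $v(c)\ne0$. It follows that $Q'$ meets the edge stabilizers and the cyclic vertex stabilizers trivially, so $T'$ is a $(Q',\K|Q')$--tree. Translation lengths in $T_\infty$ are invariant under conjugation in $K$, so $\Lambda_{K,\K}(v)=1$.
\end{proof}

The next proof uses a version, twisted by $u$, of the limit tree of a train track map \cite{GJLL}.

\begin{lemma}[Exponential steps]\label{L:lower}
Suppose that the digraph is not a single cycle, and let $h$ be given by Lemma~\ref{L:pressure}. Then $\log\Lambda_{K,\K}(u)\ge h(u)$ for every rational $u\in\Sigma(K)\cap\Csec(A)$.
\end{lemma}
\begin{proof}
We may take $u$ primitive integral. Put $s=h(u)$, and let $(l_1,\dots,l_m)$ be a positive left eigenvector of $A(su)$ with eigenvalue $1$. Give the edge $ge_i$ the length $e^{-su(g)}l_i$. Then $\htau$ sends each edge to a path of the same length, so it does not increase the distance $d$ between vertices of a component.

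For vertices $x,y\in\TT$, choose $a,b$ so that $\htau^ax$ and $\htau^by$ lie in one component, and set
\[ d_\infty(x,y)=\lim_{n\to\infty}d(\htau^{a+n}x,\htau^{b+n}y). \]
The difference $a-b$ is determined by $x$ and $y$, so this is a well-defined pseudometric. It satisfies
\[ d_\infty(x,\htau x)=0\quad\text{and}\quad d_\infty(gx,gy)=e^{-su(g)}d_\infty(x,y). \]
Let $Y$ be the associated metric space. Then $\ker(u)$ acts isometrically on $Y$, each $L_x$ fixes the image of $x$, and
\begin{equation}\label{E:scale}
\ell_Y(g\inv\gamma g)=e^{su(g)}\ell_Y(\gamma)\quad\text{for }\gamma\in\ker(u),\ g\in K.
\end{equation}

We next find $\gamma\in\ker(u)$ with $\ell_Y(\gamma)>0$. The number of edges $ge_i$ in the arc $\htau^n(e_1)$ grows exponentially in $n$, whereas the integers $u(g)$ are $O(n)$. So for large $n$ this arc crosses an oriented edge $e$ and later crosses $\gamma e$, in the same direction, for some $\gamma\in\ker(u)$. Let $\alpha$ be the subarc from the initial vertex $x$ of $e$ to $\gamma x$. Each pair of consecutive edges in the line $\bigcup_j\gamma^j\alpha$ is a translate of such a pair in $\htau^n(e_1)$. Every power of $\htau$ is thus locally injective on this line, and hence injective on it. Therefore $d_\infty(x,\gamma^jx)=j\cdot\operatorname{length}(\alpha)$ for $j\ge0$, and $\ell_Y(\gamma)>0$.

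Choose a base $(Q',t')$ for $u$ with $\gamma\in Q'$, and a $(Q',\K|Q')$--tree $T'$. The members of $\K|Q'$ fix points of $Y$. By \eqref{E:compare} and \eqref{E:scale},
\[ B\,\ell_{T'}(t'^{-n}\gamma t'^n)\ge e^{sn}\ell_Y(\gamma).\qedhere \]
\end{proof}

Since $u_0\in\Csec(A)$, the two lemmas show that whether the digraph is a single cycle does not depend on $u_0$ or $\tau$. This gives the dichotomy between cyclic and exponential steps stated in the introduction. The only step with $K\cong\Z^2$ is $(\Z^2,\emptyset)$, which is cyclic.

\section{Cross sections and Lipschitz flows}

In this section $f\colon\Gamma\to\Gamma$ is any \emph{graph map}. This means that $\Gamma$ is a finite connected graph, $f$ sends vertices to vertices, and each edge is mapped to a vertex or at constant speed along an edge path. We do not assume that $f$ is $\pi_1$--injective. Let $X$ be the mapping torus and $\psi$ the suspension semiflow, and suppose that $K=\pi_1X$ is a torus group. A \emph{cross section} is a finite embedded graph, transverse to $\psi$, that every orbit meets infinitely often.

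Let $\tG$ be the preimage of $\Gamma$ in $\tX$, and let $\tf\colon\tG\to\tG$ be the time-one map. Choose a lift of each cell of $\Gamma$. As in the last section, $\tf$ defines a labeled digraph whose nodes are the edges of $\Gamma$, and likewise one whose nodes are the vertices. Let $\mathcal G(f)$ be their disjoint union.

Every closed orbit has the class of a closed walk in $\mathcal G(f)$. Conversely, by the intermediate value theorem, every closed walk has the class of a closed orbit, possibly traversed several times. So the classes that are positive on all closed orbits form a rational polyhedral cone $\Csec(f)$, defined by the cycles of $\mathcal G(f)$. Any class dual to a cross section lies in $\Csec(f)$. For the converse we use an averaging argument, as in Fried \cite{Fr}.

\begin{lemma}\label{L:section}
For $u\in\Csec(f)$ there are $\eta$ and $\psi^u$ as in the second sentence of Theorem~\ref{T:flow}, and $u\in\Sigma(K)$. If $u$ is primitive integral, then some component $\Theta_u$ of the image of $\eta\inv(0)$ in $X$ is a cross section dual to $u$. The image of $\pi_1\Theta_u$ in $K$ is a base for $u$, and the first return map $f_u$ induces its monodromy.
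\end{lemma}
\begin{proof}
Let $\eta_0\colon\tG\to\R$ be $u$--equivariant and affine on edges. An $\tf$--orbit follows a walk among the edges, and then possibly a walk among the vertices. Any walk decomposes into cycles and a path of bounded length. Hence $\eta_0\circ\tf^n>\eta_0$ for some $n$. The piecewise affine function $\eta=\frac1n\sum_{j<n}\eta_0\circ\tf^j$ then satisfies $\eta\circ\tf>\eta$. Extend it to $\tX$ by
\[ \eta(\psi_rx)=(1-r)\eta(x)+r\eta(\tf x),\qquad x\in\tG,\ 0\le r\le1, \]
and reparameterize so that $\eta\circ\psi^u_s=\eta+s$. Flowing forward retracts $\tX$ onto $\eta\inv[0,\infty)$. This set is therefore connected, and $u\in\Sigma(K)$.

Flowing back to $\tG$ identifies the level set $\eta\inv(y)$ bijectively with
\[ B_y=\{x\in\tG\mid\eta(x)\le y<\eta(\tf x)\}. \]
This is a locally finite union of intervals and points. So the level set is a locally finite graph, with one arc over each of these intervals.

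Now let $u$ be primitive integral. The image $\Theta$ of $\eta\inv(0)$ in $X$ is a cross section dual to $u$, with first return map $\psi^u_1$. Let $M$ be the mapping torus of this return map, and map $M$ to $X$ by $[z,r]\mapsto\psi^u_r(z)$. In the other direction, send a point $x$ with $\eta(x)\equiv r\in(0,1]$ modulo $\Z$ to $[\psi^u_{1-r}(x),r]$. Both compositions are time-one maps, so $M\simeq X$.

As $M$ is connected and $u$ is primitive, the return map has a single periodic component $\Theta_u$ in $\Theta$, of period one. Every other component eventually maps into it. The remaining claims follow from van Kampen's theorem.
\end{proof}

\begin{lemma}\label{L:upper}
Let $\Gamma'\subset\Gamma$ be an invariant subgraph containing all vertices, with mapping torus $X'$. Let $A$ be the matrix of the part of $\mathcal G(f)$ spanned by the edges outside $\Gamma'$. Suppose that $u\in\Csec(f)$ and $\sigma>0$ satisfy $\rho(A(\sigma u))<1$.
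\begin{enumerate}
\item The level sets of $\eta$ carry a $K$--invariant, locally finite, nonatomic length measure. An arc has length zero exactly when it lies over $X'$. The map $\psi^u_s$ multiplies lengths of paths by at most $e^{\sigma s}$.
\item Suppose that $u$ is rational, and that the fundamental group of each component of $X'$ is either cyclic or conjugate to a member of the proper factor system $\K$. Then $\log\Lambda_{K,\K}(u)\le\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each chosen lift $e$ of an edge outside $\Gamma'$, let $\mu_0$ be Lebesgue measure of total mass $e^{-\sigma u(g)}$ on $ge$. Let $\mu_0$ vanish over $\Gamma'$. For an interval $J$ in an edge, put
\[ \mu(J)=\sum_{n\ge0}\operatorname{length}_{\mu_0}(\tf^n|_J). \]
The mass of $e$ is a column sum of $\sum_nA(\sigma u)^n$, so it is finite. Thus $\mu$ is a nonatomic measure, which is zero over $\Gamma'$ and positive on all other intervals. It satisfies $\mu(gJ)=e^{-\sigma u(g)}\mu(J)$ and $\operatorname{length}_\mu(\tf|_J)\le\mu(J)$.

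Give $\eta\inv(y)\cong B_y$ the measure $e^{\sigma y}\mu$. This is $K$--invariant, since $gB_y=B_{y+u(g)}$. The map $\psi^u_s\colon B_y\to B_{y+s}$ is piecewise a power of $\tf$, and (1) follows.

For (2), we may rescale $u$ and $\sigma$ so that $u$ is primitive integral. Let $Q$ be the image of $\pi_1\Theta_u$, and let $T$ be a $(Q,\K|Q)$--tree. The cyclic groups of components of $X'$ are generated by closed orbits, so they meet $Q$ trivially. Hence each component of $\Theta_u\cap X'$ has elliptic image in $Q$. The finitely many other edges of $\Theta_u$ have positive length. As in \eqref{E:compare}, the $T$--length of a loop in $\Theta_u$ is then at most a constant times its measure. By (1), this measure grows under $f_u^n$ by a factor of at most $e^{\sigma n}$.
\end{proof}

Taking $\Gamma'$ to be the vertex set and $\K=\emptyset$, and writing $A_f$ for the matrix of all edges, we obtain
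\begin{equation}\label{E:upper}
\log\Lambda(u)\le\sigma\quad\text{whenever $u\in\Csec(f)$ is rational, $\sigma>0$ and }\rho(A_f(\sigma u))<1.
\end{equation}
In particular, $\Lambda$ is bounded near each rational $v\in\Sigma(K)$. To see this, let $f$ represent a monodromy of $v$. Then $v\in\Csec(f)$, the inequality $\rho(A_f(\sigma v))<1$ holds for large $\sigma$, and both conditions are open in $v$.

\section{The cone of sections}

We now build a graph map that has no superfluous closed orbits. Say that $f$ \emph{presents} $(K,u_0)$ if the fundamental group of its mapping torus is identified with $K$ so that $\Gamma$ is dual to $u_0$. Given a hierarchy for $K$, choose a train track for each step, using the primitive multiple of the restriction of $u_0$. Call the digraphs of those steps whose group is not $\Z^2$ the \emph{principal digraphs}.

\begin{lemma}\label{L:model}
Let $K\not\cong\Z^2$ have a hierarchy with first step $(K,\K)$, and let $u_0\in\Sigma(K)$ be primitive integral. Then there are a graph map $f\colon\Gamma\to\Gamma$ presenting $(K,u_0)$, and an invariant subgraph $\Gamma'$ containing all vertices, such that:
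\begin{enumerate}
\item The edges outside $\Gamma'$ span the digraph of $(K,\K)$. The fundamental group of each component of the mapping torus $X'$ of $f|_{\Gamma'}$ is cyclic or conjugate to a member of $\K$.
\item Every principal digraph occurs, with its arrows subdivided, as a strongly connected component of $\mathcal G(f)$. Every other component that contains a cycle is a single cycle, whose class is a positive rational multiple of the class of a closed walk in a principal digraph.
\end{enumerate}
These identifications of digraphs preserve the classes of closed walks.
\end{lemma}
\begin{proof}
We induct on the length of the hierarchy. Let $\tau\colon T\to T$ be the train track of $(K,\K)$. Blow up each vertex $x$ of $Q\backslash T$ to a rose with fundamental group $Q_x$, which is a point if $Q_x=1$. Lift $\tau$ to a graph map $f_0$ that represents the monodromy and preserves the union of the roses. This map satisfies (1). We will modify it on each periodic orbit of roses.

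Fix such an orbit $R_1\to\dots\to R_p\to R_1$. The map $\tau$ acts on the finite set of $Q$--orbits of oriented edges that start at the corresponding vertices, by sending an edge to the first edge of its image. Choose a periodic one, represented by an edge $e$ starting at $x$, and index so that $R_p$ is the rose at $x$. Then $\htau^n(e)$ begins with $ce$ for some $n>0$ and $c\in K$. The element $c$ labels a closed walk in the digraph of $(K,\K)$, and $u_0(c)=n$. Since $\htau^nx=cx$, we have $c\in t_x^{n/p}Q_x\subset L_x$.

Choose a graph map $f_1\colon\Delta\to\Delta$ presenting $(L_x,\frac1pu_0)$ as follows.
\begin{itemize}
\item If $L_x$ is cyclic, let $\Delta$ be a point. The closed orbit is $t_x$, and $c$ is a positive power of it.
\item If $L_x\cong\Z^2$, let $f_1$ be a rational rotation of a subdivided circle, chosen so that its closed orbits in the torus are parallel to $c$. This is possible because $u_0(c)>0$.
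\item Otherwise, let $f_1$ be given by induction.
\end{itemize}

There is a map $\pi_1'\colon R_p\to\Delta$ with $\pi_1'f_0^p\simeq f_1\pi_1'$ that induces an inner automorphism of $L_x$ on the fundamental groups of the mapping tori. Indeed, the image of $\pi_1\Delta$ in $L_x$ is a base $(Q_1,t_1)$. By \eqref{E:bases} we may assume that $Q_x\le Q_1$ and $t_x\in t_1Q_1$. For large $N$, the endomorphism $(f_1)_*^N$ factors through a homomorphism $Q_1\to\pi_1\Delta$ that intertwines the monodromies. Realize its restriction to $Q_x$ by $\pi'_1$. The induced map of $L_x$ is conjugation by $t_1^N$.

Replace $R_1\sqcup\dots\sqcup R_p$ by $\Delta\times\{1,\dots,p\}$. Set $f(y,i)=(y,i+1)$ for $i<p$ and $f(y,p)=(f_1y,1)$, and define $\pi$ on $R_i$ by $\pi=(\pi_1'f_0^{p-i},i)$. Do this for each periodic orbit. On the nonperiodic roses, put $\pi=\mathrm{id}$ and $f=\pi f_0$. This defines $f$ on a graph $\Gamma'$, together with a map $\pi$ from the roses to $\Gamma'$ such that $\pi f_0\simeq f\pi$.

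Attach the edges of $Q\backslash T$ to $\Gamma'$ along $\pi$. Send each such edge $e$ to $\pi f_0(e)$, extended at its two ends by the tracks of the homotopy, which lie in $\Gamma'$. Up to homotopy, we have replaced each component of the mapping torus of the roses by a complex with the same fundamental group, and have attached the same cells. So $f$ presents $(K,u_0)$, and (1) still holds. The remaining cycles of $\mathcal G(f)$ come from the digraphs $\mathcal G(f_1)$, with each arrow subdivided into $p$ arrows. Thus (2) follows from the choice of the maps $f_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cone}]
Choose a primitive integral $u_0\in\C$, and let $f$ be given by Lemma~\ref{L:model} for $G$. By Lemma~\ref{L:section}, it suffices to prove that $\Csec(f)=\C$. By Lemma~\ref{L:model}(2), the cone $\Csec(f)$ is defined by the cycles of the principal digraphs. It is convex, contains $u_0$ and lies in $\Sigma(G)$, so $\Csec(f)\subset\C$.

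Suppose that the inclusion is strict. Then the connected open set $\C$ meets $\partial\Csec(f)$. As $\Csec(f)$ is rational polyhedral, it does so at a rational point $v$. This class vanishes on a cycle in the principal digraph of some step $(K,\K)$. Since $v|_K\in\Sigma(K)$, Lemma~\ref{L:cyclic} shows that this step is exponential.

Let rational classes $u\in\Csec(f)$ tend to $v$. By \eqref{E:monotone} and Lemmas~\ref{L:lower} and~\ref{L:pressure},
\[ \log\Lambda(u)\ge\log\Lambda_{K,\K}(u|_K)\ge h(u|_K)\longrightarrow\infty. \]
This contradicts the boundedness of $\Lambda$ near $v$.
\end{proof}

\section{Stretch factors and the McMullen polynomial}

Keep $u_0$ and $f$ as in the last proof, so that $\C=\Csec(f)$. Let $A_i$ be the matrix of the exponential step $(K_i,\K_i)$, with its labels mapped into $H$. Define $h_i$ on $\C$ by composing the restriction to $K_i$ with the function of Lemma~\ref{L:pressure}. Subdividing arrows does not affect whether a spectral radius is less than $1$. So Lemma~\ref{L:model}(2) gives
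\begin{equation}\label{E:radius}
\rho(A_f(\sigma u))<1\quad\text{for all $u\in\C$ and }\sigma>\HH(u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:stretch}]
The analytic properties of the $h_i$ come from Lemma~\ref{L:pressure}. The reciprocal of a positive concave function is convex, so each $h_i$ is convex, and so is $\HH$.

(1) Let $f_i$ be the graph map that Lemma~\ref{L:model} provides for $K_i$. Its principal digraphs are among those of $f$, so $u|_{K_i}\in\Csec(f_i)$. Lemma~\ref{L:upper}(2), applied to $f_i$ and its subgraph $\Gamma'$, gives $\log\Lambda_{K_i,\K_i}(u|_{K_i})\le\sigma$ for every $\sigma>h_i(u)$. Lemma~\ref{L:lower} gives the opposite bound. Now \eqref{E:monotone} yields $\log\Lambda(u)\ge\HH(u)$, while \eqref{E:upper} and \eqref{E:radius} yield $\log\Lambda(u)\le\HH(u)$.

(2) Here $\varphi_u$ is an automorphism of $Q=\ker(u)$. Pass down the hierarchy one step at a time, intersecting with $Q$. By Theorem~\ref{T:transfer} and Lemma~\ref{L:step}, this gives a maximal chain of $\varphi_u$--invariant free factor systems, with one link for each step. Some relative train track map for $\varphi_u$ has a filtration realizing this chain \cite[Lemma 2.6.7]{BFH}. Its exponentially growing strata correspond bijectively to the orbits of attracting laminations \cite[Lemma 3.1.13]{BFH}. The stretch factor of an orbit is the Perron--Frobenius eigenvalue of its stratum.

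If the $r$th stratum is exponentially growing, then the $r$th filtration element contains an $r$--legal circuit crossing that stratum. So the stratum enlarges the free factor system, and by maximality each link contains at most one such stratum. The relative stretch factor of the link is the eigenvalue of this stratum, or $1$ if there is none. Indeed, the block triangular transition matrix gives the upper bound, and the iterates of the legal circuit give the lower bound. Now apply (1).

(3) The class $v$ vanishes on a cycle of some principal digraph. If it vanishes on a cycle of an exponential step, then $\HH\to\infty$ at $v$ by Lemma~\ref{L:pressure}. Otherwise every $h_i$ extends analytically to a neighborhood of $v$, and $v$ vanishes on the element $c$ of Lemma~\ref{L:cyclic} for some cyclic step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flow}]
Take $\eta$ and $\psi^u$ from Lemma~\ref{L:section}. Part (1) follows from \eqref{E:radius} and Lemma~\ref{L:upper}(1), with $\Gamma'$ the vertex set. If $u$ is primitive integral, then $f_u$ is an $e^\sigma$--Lipschitz map of a finite metric graph. So its entropy is at most $\sigma$, for each $\sigma>\HH(u)=\log\Lambda(u)$. On the other hand, the entropy is at least the logarithm of the growth rate on $\pi_1\Theta_u$ \cite{Bo}, and hence at least $\log\Lambda(u)$.
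\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Regard $p=\sum a_gg$ as the function $p(u)=\sum a_ge^{-u(g)}$ on $H^1(G;\R)$. Call $p$ \emph{normalized} if it has constant term $1$ and its dual cone contains $\C$. For any $u$, the $u$--minimal part of a product is the product of the $u$--minimal parts, and a unique minimal term is locally constant in $u$. Two consequences follow. Each factor of a normalized polynomial has a unique normalized associate. Also, the dual cone of a product of normalized polynomials is the intersection of their dual cones.

The polynomial $D_i=\det(I-A_i)$ is normalized, since its nonconstant terms are products of classes of cycles. It vanishes on the connected real-analytic hypersurface $Z_i=\{u\in\C\mid h_i(u)=1\}$. By analyticity, so does one of its normalized irreducible factors $\theta_i$. Any polynomial that vanishes on a nonempty open subset of $Z_i$ is divisible by $\theta_i$, because the common zeros of coprime polynomials have codimension at least two.

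Call $i$ \emph{dominant} if $h_i=\HH$ on a nonempty open set, and let $\poly'_\C$ be the product of the distinct $\theta_i$ with $i$ dominant. For $k=0$ this product is $1$. For $k\ge1$ these open sets have dense union in $\C$. Hence $\poly'_\C$ vanishes on $Z=\{\HH=1\}$, and it divides every polynomial that vanishes on $Z$. So it is determined by $\HH$, and thus by $(G,\C)$. For primitive integral $u$ we have $p_u(1/\Lambda(u))=p(\HH(u)u)$, and the points $\HH(u)u$ are dense in $Z$. This proves the assertions about $\poly'_\C$ in (3). Define $\poly_\C$ by the formula in (3), with each $g_j$ positive on $\C$.

We prove (2). If $0<|z|<e^{-h_i(u)}$, then the specialization of $A_i$ at $u$ and $z$ is dominated entrywise by $A_i(su)$ with $s=-\log|z|>h_i(u)$. So $(D_i)_u(z)\ne0$. The roots of $1-z^{u(g_j)}$ have modulus $1$. Hence no root of $(\poly_\C)_u$ has modulus less than $1/\Lambda(u)$. If $k\ge1$, then $1/\Lambda(u)$ is a root of $(\poly'_\C)_u$. If $k=0$, then $\Lambda(u)=1$, and each facet of $\C$ contributes a binomial with the root $1$. There is at least one facet, by Theorem~\ref{T:cone}.

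For (1), the dual cone of $\poly_\C$ is open and convex and contains $\C$. If it were larger, it would contain a relative interior point $v$ of a facet of $\C$. Then $v$ lies in the dual cone of $\poly'_\C$. So there is $s_0$ such that $\poly'_\C(su)\ne0$ for all $s\ge s_0$ and all $u$ near $v$. This gives $\HH(u)<s_0$ for $u\in\C$ near $v$. Hence no cycle of an exponential step vanishes on the facet, and $\HH$ is locally bounded along its relative interior. The facet therefore contributes a factor $1-g_j$ with $v(g_j)=0$, so $v$ is not in the dual cone, a contradiction.
\end{proof}

\section{Examples and the other components}\label{S:examples}

\begin{example}[A component without finitely generated kernels]\label{Ex:main}
Let $\varphi$ be the automorphism of $F(a,b,c)$ given by
\[ a\mapsto b,\qquad b\mapsto c,\qquad c\mapsto a\,b\,\bar c\,\bar c\,\bar b\,c\,\bar b\,c\,b, \]
where bars denote inverses. On the rose, the directions are mapped by $a\to b\to c\to a$ and $\bar a\to\bar b\to\bar c\to\bar b$. The only illegal turn is $\{\bar a,\bar c\}$, and the image of $c$ does not cross it. So this is an expanding irreducible train track map. Eliminating $b$ and $c$ gives $G_1=F\ast_\varphi=\langle a,t\mid R\rangle$, where
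\[ R=a\,t\inv a\,t\inv a^{-2}\,t\,a\inv t\inv a\,t\,a\inv t\inv a\,t\,a\,t^{-2}a\inv t^3 . \]
The exponent sums in $a$ and $t$ of the prefixes of $R$ trace a closed path in $\Z^2$. Its convex hull is the octagon with vertices
\[ (0,0),\ (1,0),\ (2,-1),\ (2,-2),\ (1,-3),\ (0,-3),\ (-1,-2),\ (-1,-1). \]
The last two vertices are visited twice, and the others once.

Use the coordinates $(\alpha,\beta)=(u(a),u(t))$. By Brown's theorem \cite[Theorem 4.2]{Br}, a class with $\alpha\beta\ne0$ lies in $\Sigma(G_1)$ if and only if it attains its minimum on this closed path exactly once. Let $U=\{\alpha<-|\beta|\}$. The points of $U$ with $\beta\ne0$ lie in $\Sigma(G_1)$, and the boundary rays of $U$ do not. So $U$ contains a component of $\Sigma(G_1)$. The points of $-U$ with $\beta\ne0$ do not lie in $\Sigma(G_1)$. As $\Sigma(G_1)$ is open, it is disjoint from $-U$. Hence no integral class in that component has finitely generated kernel.

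The same criterion shows that the component containing the class $(0,1)$ dual to $\varphi$ is $\{|\alpha|<\beta\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:question}]
Example~\ref{Ex:main} answers the question. For the second statement, an expanding irreducible train track map is a relative train track map with one stratum. So the automorphism has exactly one orbit of attracting laminations, and $k=1$ by Theorem~\ref{T:stretch}(2). The same hierarchy serves for every component of $\Sigma(G)$, and on each of them $\HH=h_1$.
\end{proof}

In the next two examples, $\HH_1(\alpha,\beta)$ denotes the function $\HH$ for $G_1$ on $\{|\alpha|<\beta\}$. By \cite{DKL}, it is analytic and diverges at the boundary.

\begin{example}[$\HH$ need not be differentiable]
The mapping torus of $\varphi\ast\varphi$ is $G_1\ast_{\langle t\rangle}G_1$. The two copies of $G_1$ form a maximal proper factor system, and the corresponding step is cyclic. On the component $\{|\alpha_1|,|\alpha_2|<\beta\}$ we therefore have
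\[ \HH=\max\big(\HH_1(\alpha_1,\beta),\HH_1(\alpha_2,\beta)\big). \]
Since $\HH_1(\cdot,1)$ is nonconstant, its derivative is nonzero at some $\alpha$. Then $\HH$ is not differentiable at $(\alpha,\alpha,1)$.
\end{example}

\begin{example}[$\HH$ need not diverge]
Extend $\varphi$ to $F(a,b,c,d)$ by $d\mapsto a^{-2}da^2$. The mapping torus is $G_1\ast_{\langle ta^{-2}\rangle}\Z^2$, and this splitting gives a cyclic step. The component containing the dual class is $\{|\alpha|<\beta,\ 2\alpha<\beta\}\times\R$, and on it $\HH=\HH_1(\alpha,\beta)$. So $\HH$ is locally bounded along the interior of the facet $2\alpha=\beta$.
\end{example}

\begin{example}[The rate $\HH(u)$ need not be attained]
The automorphism $a\mapsto a$, $b\mapsto ba$ has $\Lambda=1$, but the lengths of the iterates of $b$ are unbounded. So no first return map inducing it is $1$--Lipschitz, and Theorem~\ref{T:flow}(1) fails for $\sigma=\HH(u)$.
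\end{example}

\end{document}
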